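\documentclass[12pt]{amsart}
\usepackage{amssymb,latexsym}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{question}[theorem]{Question}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\Hsm}{\mathcal{H}_{\mathrm{sm}}}
\newcommand{\Hint}{\mathcal{H}_{\mathrm{int}}}
\newcommand{\Hred}{\mathcal{H}_{\mathrm{red}}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\ini}{\operatorname{in}}
\newcommand{\Hom}{\operatorname{Hom}}

\begin{document}

\title[Limits of varieties in the Hilbert scheme]
{Connected components of the locus of limits of varieties in the Hilbert scheme}
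\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the part of the Hilbert scheme of $\PP^N$ that consists of flat
limits of varieties. Although the whole Hilbert scheme is connected, we show
that this part can have arbitrarily many connected components, already in
codimension four. The reason is that in fixed codimension and large dimension
a flat limit of varieties acquires no new equations of low degree. We also
prove that the closure of the locus of smooth varieties is connected for every
Hilbert polynomial if and only if $N\leq 4$. After a high Veronese embedding,
all schemes with a given Hilbert polynomial have a common limit.
\end{abstract}
\maketitle

\section*{Introduction}

Two subschemes of $\PP^N$ with the same Hilbert polynomial can be joined by a
chain of flat families. This is Hartshorne's connectedness theorem \cite{Ha}.
The chains in his proof, and in Pardue's \cite{Pa}, pass through Borel fixed
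ideals and through unions of linear spaces of different dimensions. They need
not stay on components whose general point is a variety.

We work over $\CC$. In the Hilbert scheme $\cH$ of subschemes of $\PP^N$ with
Hilbert polynomial $P$, let
\[ \Hsm\subseteq\Hint\subseteq\Hred \]
be the closures of the loci of smooth connected, of integral, and of reduced
equidimensional subschemes. The problem is whether these are connected. That
is, can two varieties with the same Hilbert polynomial be joined using only
varieties and their limits?

For smooth curves the answer is yes. The smooth space curves of degree $9$ and
genus $10$ form two disjoint families, but Hartshorne, Lella and Schlesinger
\cite{HLS} showed that every smooth space curve specializes to an extremal
curve. A further degeneration gives a monomial scheme depending only on the
degree and the genus. This scheme is also given by the lexicographic generic
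initial ideal, which was studied for curves by Green \cite{Gr} and by Conca and
Sidman \cite{CS}, and for surfaces in $\PP^4$ by Ahn, Kwak and Song \cite{AKS}.
Connectedness is known as well for loci defined by bounding cohomology
\cite{Fu} and for the stack of reduced connected curves of given genus, see
\cite{Bo}. It fails for Hilbert schemes of $\PP^2\times\PP^1$, \cite{Ci}. We
know of no published answer to the problem above in dimension two or more.

\medskip
We show that the answer is no, and that the number of connected components is
unbounded. We write ACM for arithmetically Cohen-Macaulay.

\medskip
\noindent{\bf Theorem \ref{ThmMany}.}
{\it Let $c\geq 4$ and $k\geq 1$. For every sufficiently large $N$ there are
infinitely many $P$ for which $k$ distinct connected components of $\Hred$
contain nondegenerate normal ACM varieties of codimension $c$. The same holds
for $\Hint$.}
\medskip

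The components are told apart by the Hilbert function. In general this is only
semicontinuous, and the schemes in $\Hred$ may be nonreduced and have embedded
components. Nevertheless we find the following necessary condition for a scheme
to be a limit of varieties. No bound on the degree is assumed.

\medskip
\noindent{\bf Theorem \ref{ThmRigid}.}
{\it For $c,s\geq 1$ there is a number $N_0(c,s)$ with the following property.
If $N\geq N_0(c,s)$ and $P$ has degree $N-c$, then the Hilbert function in
degrees $\leq s$ is constant on each connected component of $\Hred$.}
\medskip

For smooth varieties we determine the projective spaces in which connectedness
holds.

\medskip
\noindent{\bf Theorem \ref{ThmSmooth}.}
{\it If $N\leq 4$, all irreducible components of $\Hsm$ pass through one Borel
fixed point. If $N\geq 5$, then $\Hsm$ is disconnected for infinitely many $P$
of degree two.}
\medskip

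These obstructions belong to the embedding. By Theorem \ref{ThmVer}, all
schemes with Hilbert polynomial $P$ specialize to one and the same scheme after
a sufficiently high Veronese embedding.

\medskip
Section 1 proves the necessary condition. Section 2 gives an explicit pair of
smooth surfaces of degree $26$ which cannot be joined in $\Hsm$, and lists the
cases we leave open. In Section 3 we state the main theorems and prove some
auxiliary results on Hilbert series. In Section 4 we use these to construct
varieties with equal Hilbert polynomials. Section 5 finds the common limit when
$N\leq 4$, and Section 6 treats Veronese embeddings.

\section{A necessary condition on limits of varieties}

Let $\PP^N$ be the space of lines in $V=\CC^{N+1}$ and let $S=\CC[V]$. For a
closed subscheme $Y$ we denote by $I_Y$ its saturated ideal, by
$\hat Y\subseteq V$ its cone, and by $h_Y(j)=\dim (S/I_Y)_j$ its Hilbert
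function. The integers $c,s\geq 1$ are fixed throughout this section.

\subsection{Lifting equations from a hyperplane section}
We use two known results. The first is due to Ananyan and Hochster.

\begin{theorem}[{\cite[Theorem B and Section 2]{AH}}]\label{ThmAH}
There is a function $\beta(r,d)$, nondecreasing in both arguments, with the
following property. Any $r$ forms of degree $\leq d$ in a polynomial ring $S$
over $\CC$ lie in a subring $A$ generated by a regular sequence of at most
$\beta(r,d)$ forms, such that $\fp S$ is prime for every homogeneous prime
$\fp\subseteq A$.
\end{theorem}

Here $S$ is free over the polynomial ring $A$. So extension of ideals commutes
with finite intersections, and $S/\fa S$ has projective dimension at most
$\beta(r,d)$ for every homogeneous ideal $\fa\subseteq A$.

The second is the Socle Lemma of Huneke and Ulrich, which extends a method of
Strano \cite{St}.

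\begin{theorem}[\cite{HU}]\label{ThmHU}
Let $M$ be a finitely generated graded $S$-module and $z$ a general linear
form. If $z\colon M_{j-1}\to M_j$ is not injective, then $M/zM$ has a nonzero
socle element of degree $\leq j-1$.
\end{theorem}

Put $\ell_0=\beta(c,s+1)+c+2$. The application of Theorem \ref{ThmAH} to
radical ideals of bounded height in the next proof follows an idea of Caviglia
and De Stefani \cite{CD}.

\begin{proposition}\label{ProLift}
Let $X\subseteq\PP^N$ be reduced of pure codimension $c$, with $N\geq\ell_0$,
and let $X'$ be a general hyperplane section. Then
$(I_X)_j\to(I_{X'})_j$ is surjective for $j\leq s$.
\end{proposition}

\begin{proof}
Let $z=0$ be the hyperplane and $S'=S/(z)=\CC[x_1,\ldots,x_N]$. By Bertini's
theorem $X'$ is reduced, of pure positive dimension. The module
$M=\bigoplus_j H^1(\cI_X(j))$ has finite length, and there are exact sequences
\[ (I_X)_j\to (I_{X'})_j\to M_{j-1}\xrightarrow{z} M_j\to H^1(\cI_{X'}(j)). \]
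Suppose the statement fails. By Theorem \ref{ThmHU} the module
$\bigoplus_j H^1(\cI_{X'}(j))$ has a nonzero socle element of some degree
$e\leq s-1$. It is represented by a section $\alpha\in H^0(\cO_{X'}(e))$ which
is not the restriction of a form, while each $x_i\alpha$ is the restriction of
a form $G_i$. In particular $e\geq 0$.

Let $J\subseteq I_{X'}$ be the ideal generated by the forms $x_iG_l-x_lG_i$, of
degree $e+2\leq s+1$. Let $Q$ be the intersection of the minimal primes of $J$
of height $\leq c$. Each minimal prime of $I_{X'}$ contains one of these, so
$J\subseteq Q\subseteq I_{X'}$.

Take general linear combinations $f_1,\ldots,f_c$ of the generators of $J$. A
minimal prime of $(f_1,\ldots,f_c)$ either contains $J$ or has height $c$. Hence
every minimal prime $\fp$ of $Q$ is minimal over $(f_1,\ldots,f_c)$. Let $A$ be
the subring given by Theorem \ref{ThmAH} for these forms. Then
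$(\fp\cap A)S'$ is a prime between $(f_1,\ldots,f_c)$ and $\fp$, so it equals
$\fp$. Thus $Q$ is extended from $A$, and
\[ \operatorname{depth} S'/Q\geq N-\beta(c,s+1)\geq 2. \]
The fractions $G_i/x_i$ glue to a section of $\cO(e)$ on
$\operatorname{Proj} S'/Q$. By the bound on the depth this section is given by
a form. Its restriction to $X'$ is $\alpha$, a contradiction.
\end{proof}

Let $\ell_0\leq\ell\leq N$, and let $L\subseteq V$ be a subspace of dimension
$\ell$ cut out by successive general hyperplanes. Then $X\cap\PP(L)$ is
reduced, and repeated use of the proposition gives
\begin{equation}\label{EqCut}
\sum_j h_{X\cap\PP(L)}(j)\,t^j\equiv (1-t)^{N+1-\ell}\sum_j h_X(j)\,t^j
\pmod{t^{s+1}}.
\end{equation}

\subsection{Infinitesimal copies of a linear section}
Put $b(\ell)=\binom{\ell+s}{s}$. The next lemma moves an infinitesimal
neighbourhood of the vertex in $\hat X\cap L$ to a point of $\hat X$ away from
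the vertex, where saturation cannot affect it. As in the ramification theorem
of Gaffney and Lazarsfeld \cite{GL}, this is done by making points collide.

\begin{lemma}\label{LemCopy}
Let $X\subseteq\PP^N$ be reduced of pure codimension $c$, let $L\subseteq V$ be
a subspace of dimension $\ell$, and let $\fb\subseteq\CC[L]$ be the radical
ideal of $\hat X\cap L$. If $c\,b(\ell)\leq N$, there is a nonzero $x\in V$
with the following property. For every $G\in I_X$, the homogeneous parts of
degree $\leq s$ of the polynomial $u\mapsto G(x+u)$ on $L$ lie in $\fb$.
\end{lemma}

\begin{proof}
The space $W=\bigoplus_{j\leq s}(\CC[L]/\fb)_j$ is a space of functions on
$\hat X\cap L$, of dimension $\rho\leq b(\ell)$. So there are points
$v_1,\ldots,v_\rho\in\hat X\cap L$ at which evaluation is an isomorphism
$W\to\CC^\rho$. The algebraic set
\[ F=(\hat X-v_1)\cap\cdots\cap(\hat X-v_\rho)\subseteq V \]
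contains $0$, so it has dimension at least $N+1-c\rho\geq 1$. Hence it contains
a sequence $p_k$ with $|p_k|\to\infty$. Put $\epsilon_k=1/|p_k|$ and
$x_k=\epsilon_kp_k$. Passing to a subsequence, $x_k$ converges to a unit vector
$x$.

Let $G\in I_X$, and write $G(y+u)=\sum_jG_j(y;u)$ with $G_j$ homogeneous of
degree $j$ in $u$. Since $x_k+\epsilon_kv_i\in\hat X$, we have
\[ \sum_{j\leq s}\epsilon_k^{\,j}\,G_j(x_k;v_i)=O(\epsilon_k^{\,s+1}),
\qquad i=1,\ldots,\rho. \]
So the class of $\sum_{j\leq s}\epsilon_k^jG_j(x_k;\cdot)$ in $W$ is
$O(\epsilon_k^{s+1})$, and so is each of its homogeneous parts. For $j\leq s$
the class of $G_j(x_k;\cdot)$ therefore tends to zero, and
$G_j(x;\cdot)\in\fb$.
\end{proof}

\subsection{The Hilbert function of a limit}
In small dimension a limit may well acquire new equations.

\begin{example}
A smooth complete intersection of a quadric and a cubic in $\PP^3$ lies on only
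one quadric. By Lemma \ref{LemCurve} below it specializes to the scheme with
ideal $(y^2,yz,z^6,yv^6)\subseteq\CC[y,z,v,w]$, which lies on a pencil of
quadrics.
\end{example}

\begin{theorem}\label{ThmRigid}
For $c,s\geq 1$ there is a number $N_0(c,s)$ with the following property. If
$N\geq N_0(c,s)$ and $P$ has degree $N-c$, then the Hilbert function in degrees
$\leq s$ is constant on each connected component of $\Hred$.
\end{theorem}

\begin{proof}
Put $\ell(r)=\max\{\ell_0,\beta(r,s)\}$, and define
\[ r_0=0,\qquad r_i=r_{i-1}+b(\ell(r_{i-1})),\qquad
N_0=c\,b(\ell(r_s+1)). \]
Let $Z$ be an irreducible component of $\Hred$, and for $j\leq s$ let $h(j)$ be
the generic value of $h_Y(j)$ on $Z$. By semicontinuity $h_Y(j)\leq h(j)$ for
all $Y\in Z$. It suffices to prove equality. The set $U$ of reduced
equidimensional $X\in Z$ with $h_X(j)=h(j)$ for $j\leq s$ is dense in $Z$.

For $\ell_0\leq\ell\leq\ell(r_s+1)$ and $j\leq s$, let $h^\ell(j)$ be the
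coefficient of $t^j$ in $(1-t)^{N+1-\ell}\sum_{i\leq s}h(i)t^i$. It is
nonnegative by \eqref{EqCut}. For an ideal $J\subseteq S$ we write $J|_L$ for
its image in $\CC[L]$.

\medskip
\noindent{\it Step 1. For every $Y\in Z$ and every subspace $L$ of such a
dimension $\ell$,}
\begin{equation}\label{EqRes}
\dim(\CC[L]/I_Y|_L)_j\geq h^\ell(j),\qquad j\leq s.
\end{equation}

Let $T=\CC[u_1,\ldots,u_\ell]/(u_1,\ldots,u_\ell)^{s+1}$. Let $\mathcal G$ be
the set of homogeneous ideals $\fa\subseteq T$ with
$\dim(T/\fa)_j=h^\ell(j)$ for $j\leq s$. It is closed in a product of
Grassmannians. Choose $m\geq s$ so large that the spaces $(I_Y)_m$ form a
subbundle of $S_m\otimes\cO_{\cH}$. Let
\[ \Omega\subseteq Z\times\Hom(\CC^\ell,V)\times\PP^N\times\mathcal G \]
consist of the $(Y,\lambda,[x],\fa)$ such that $G(x+\lambda u)\in\fa$ for all
$G\in(I_Y)_m$. Since $\fa$ is homogeneous, this condition does not depend on
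the representative $x$, and it is Zariski closed. So the image of $\Omega$ in
$Z\times\Hom(\CC^\ell,V)$ is closed. For each $X\in U$ this image contains
$(X,\lambda)$ for a dense set of $\lambda$, by \eqref{EqCut} and Lemma
\ref{LemCopy}. Hence it is all of $Z\times\Hom(\CC^\ell,V)$.

Given $Y$ and $L$, choose $\lambda$ with image $L$ and a point
$(Y,\lambda,[x],\fa)\in\Omega$. Let $G\in I_Y$ have degree $j\leq s$, and let
$z$ be a linear form with $z(x)\neq 0$. Then $z^{m-j}G\in(I_Y)_m$ and
$z(x+\lambda u)$ is a unit of $T$. So $G(x+\lambda u)\in\fa$. Its part of
degree $j$ is $G(\lambda u)$, which is therefore in $\fa_j$. This proves
\eqref{EqRes}.

\medskip
\noindent{\it Step 2. Let $Y\in Z$ and $i\leq s$. Let $J\subseteq I_Y$ be
generated by at most $r$ forms of degree $\leq s$, where $r\leq r_s+1$. If
$\dim(S/J)_j=h(j)$ for $j<i$, then}
\begin{equation}\label{EqGap}
0\leq\dim(S/J)_i-h(i)\leq b(\ell(r)).
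\end{equation}

Put $\ell=\ell(r)$. By Theorem \ref{ThmAH} the depth of $S/J$ is at least
$N+1-\ell$. So for general $L$ of dimension $\ell$, the Hilbert series of
$\CC[L]/J|_L$ is $(1-t)^{N+1-\ell}$ times that of $S/J$. Using the hypothesis
in degrees $<i$, we get
\[ \dim(S/J)_i-h(i)=\dim(\CC[L]/J|_L)_i-h^\ell(i). \]
The right side is nonnegative by \eqref{EqRes}, and it is at most
$\dim\CC[L]_i\leq b(\ell)$.

\medskip
\noindent{\it Step 3. For $Y\in Z$ and $i\leq s$ we have $h_Y(i)=h(i)$, and
$I_Y$ has at most $r_i$ minimal generators of degree $\leq i$.}

This is clear for $i=0$. Assume it below $i$, and let $J$ be generated by the
elements of $I_Y$ of degree $<i$. Put $e=\dim(S/J)_i-h(i)$. By \eqref{EqGap} we
have $0\leq e\leq r_i-r_{i-1}$. The number of minimal generators of $I_Y$ of
degree $i$ is
\[ \dim(S/J)_i-h_Y(i)=e+h(i)-h_Y(i)\geq e. \]
If it exceeded $e$, we could adjoin $e+1$ of these generators to $J$. The
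resulting ideal would have at most $r_i+1$ generators and would violate the
first inequality of \eqref{EqGap}. So the number is $e$, which proves both
assertions.
\end{proof}

\section{Examples and questions}

\subsection{Surfaces in $\PP^4$ and $\PP^5$}
For smooth surfaces and $s=1$ there is a substitute for Theorem \ref{ThmRigid}.
It rests on Severi's theorem \cite{Se}: a smooth connected surface in $\PP^4$
is linearly normal unless it is a projected Veronese surface.

\begin{proposition}\label{ProSeveri}
Let $N\geq 5$, and let $P$ be a polynomial of degree two other than the Hilbert
polynomial of the Veronese surface. Then the schemes in $\Hsm$ which are
contained in some $\PP^4$ form an open and closed subset of $\Hsm$.
\end{proposition}

\begin{proof}
Call this subset $C$. It is closed by semicontinuity. Let $O\subseteq\Hsm$ be
the set of schemes which are embedded into $\PP^4$ by some five linear forms.
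Then $C\subseteq O$.

The set $O$ is open. Indeed, five given forms have no common zero on $Y$ for an
open set $B$ of schemes $Y$. They define a finite morphism $f$ from the
universal family $\mathcal Y$ over $B$ to $\PP^4\times B$. This is an embedding
precisely on the fibres which miss the support of the cokernel of
$\cO_{\PP^4\times B}\to f_*\cO_{\mathcal Y}$.

By Severi's theorem a smooth connected $X\in O$ has $h^0(\cO_X(1))\leq 5$, so
$X\in C$. Such surfaces are dense in $O$, and hence $O=C$.
\end{proof}

\begin{example}
Let $X\subseteq\PP^4$ be defined by the maximal minors of a general matrix of
forms of degrees
\[ \left[\begin{matrix}2&1&1\\5&4&4\end{matrix}\right]. \]
It is a smooth connected surface with resolution
\[ 0\to\cO(-7)\oplus\cO(-10)\to\cO(-5)\oplus\cO(-6)^2\to\cI_X\to 0. \]
Let $X'\subseteq\PP^1\times\PP^2\subseteq\PP^5$ be a smooth divisor of bidegree
$(14,6)$. It is connected and spans $\PP^5$. The two Hilbert polynomials are
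\begin{gather*}
\binom{j+4}{4}-\binom{j-1}{4}-2\binom{j-2}{4}+\binom{j-3}{4}+\binom{j-6}{4},\\
(j+1)\binom{j+2}{2}-(j-13)\binom{j-4}{2},
\end{gather*}
and both are equal to $13j^2-66j+131$. By Proposition \ref{ProSeveri}, $X$ and
$X'$ lie on different connected components of $\Hsm$ for every $N\geq 5$.
\end{example}

\subsection{Questions}
One of the two surfaces above is degenerate. The varieties of Theorem
\ref{ThmMany} are nondegenerate, but they are singular and have codimension at
least four. We do not know the answers to the following.

\begin{question}
Do the nondegenerate smooth varieties in $\PP^N$ with a given Hilbert
polynomial always lie on one connected component of $\Hsm$?
\end{question}

\begin{question}
Is $\Hint$ connected for curves? Is it connected in codimension two?
\end{question}

\section{Connected components}

\subsection{Main theorems}

\begin{theorem}\label{ThmMany}
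Let $c\geq 4$ and $k\geq 1$. For every sufficiently large $N$ there are
infinitely many $P$ for which $k$ distinct connected components of $\Hred$
contain nondegenerate normal ACM varieties of codimension $c$. The same holds
for $\Hint$.
\end{theorem}

\begin{theorem}\label{ThmSmooth}
If $N\leq 4$, all irreducible components of $\Hsm$ pass through one Borel fixed
point. If $N\geq 5$, then $\Hsm$ is disconnected for infinitely many $P$ of
degree two.
\end{theorem}

The statements on disconnectedness are proved in Section 4, and the case
$N\leq 4$ in Section 5.

\subsection{Auxiliary results}
The Hilbert series of an $n$-dimensional subscheme has the form
$h(t)/(1-t)^{n+1}$, and we call $h$ its {\it $h$-polynomial}. Two such series
give the same Hilbert polynomial exactly when their numerators are congruent
modulo $(1-t)^{n+1}$.

Call $h=\sum h_it^i\in\ZZ[t]$ {\it steep}, with initial degree $a\geq 2$, if
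\[ h_i=i+1\ \text{ for } 0\leq i<a,\qquad
h_i-h_{i-1}\leq -3\ \text{ for } a\leq i\leq\deg h+1. \]
The next lemma belongs to the theory of Gruson and Peskine \cite{GP} and Chang
\cite{Ch}. We include the short proof of the case we need.

\begin{lemma}\label{LemSteep}
A steep polynomial $h$ is the $h$-polynomial of a smooth connected ACM curve in
$\PP^3$ and of a smooth connected ACM surface in $\PP^4$. Their ideals vanish
in degrees less than $a$.
\end{lemma}

\begin{proof}
Write $(1-t)^2h=1-\sum_{i=0}^pt^{a_i}+\sum_{j=1}^pt^{b_j}$ without
cancellation, where $b_1\leq\cdots\leq b_p$. With $d=\deg h+1$, all $a_i$ and
$b_j$ are at least $a$, all $a_i$ are at most $d$, and $b_p=d+1$. Consider
$(p+1)\times p$ matrices whose entry $(i,j)$ is a form of degree $b_j-a_i$ if
this is positive, and zero otherwise. Let $E$ be the space of scalar matrices
with the same pattern of zeros.

Call column $j$ short if $b_j\leq d$. The other columns have no prescribed
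zeros. Since
\[ h_l-h_{l-1}=1-\#\{i\mid a_i\leq l\}+\#\{j\mid b_j\leq l\}, \]
a short column $j$ has at least $j+4$ free entries. So the short columns are
independent outside a subset of codimension $\geq 5$ in $E$. Where they are
independent, reducing the other columns modulo them gives locally a submersion
to a space of all $(p'+1)\times p'$ matrices, with $p'\geq 1$. There the
maximal minors define a variety of codimension two, which is smooth outside the
locus of corank $\geq 2$, of codimension $\geq 6$. Thus the maximal minors
define a subscheme of $E$ which is smooth of codimension two outside a set $E'$
of codimension $\geq 5$, and $E'$ is stable under scaling rows and columns.

Evaluation of a matrix of forms at a point of $V\setminus\{0\}$ is a submersion
to $E$. So for $N\leq 4$ and a general matrix, the points mapping to $E'$ form
a set of dimension $\leq 0$. It is stable under scaling, hence empty. By
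generic smoothness the maximal minors define a smooth subscheme of codimension
two. By the Hilbert-Burch theorem it is ACM, hence connected, with
$h$-polynomial $h$ and generators of degrees $a_i$.
\end{proof}

For $F\in\ZZ[t,t^{-1}]$ let $F^{[i]}\in\ZZ$ be the coefficient of $(t-1)^i$ in
its Taylor expansion at $1$. Below, $q$ tends to infinity and the implied
constants do not depend on $q$. The use of iterated differences in the next
proof is familiar from the easier Waring problem \cite{Wr}.

\begin{lemma}\label{LemBlocks}
Fix $m\geq 1$. Let $F_q\in\ZZ[t,t^{-1}]$ satisfy $F_q(1)=0$ and
$F_q^{[i]}=O(q^i)$ for $1\leq i\leq m$. For large $q$, $F_q$ is congruent
modulo $(t-1)^{m+1}$ to a polynomial $\theta\in\ZZ[t]$ of degree $<q$ whose
coefficients have absolute value at most $2^m$.
\end{lemma}

\begin{proof}
Put $p=\lfloor q/(2m)\rfloor$. For $1\leq i\leq m$, a {\it block} of order $i$
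is a polynomial
\[ \pm t^{e}(t^{u_1}-1)\cdots(t^{u_i}-1),\qquad
1\leq u_l\leq p,\quad 0\leq e<q/2. \]
It has degree $<q$, and the absolute values of its coefficients add up to at
most $2^m$. So its $j$th Taylor coefficient is $O(q^j)$. This coefficient is
zero for $j<i$, and it is $\pm u_1\cdots u_i$ for $j=i$.

A nonnegative integer of size $O(q^i)$ can be written as
$\lambda p^i+\sum_{l<i}d_lp^l$ with $0\leq d_l<p$ and $\lambda=O(1)$. It is
therefore a sum of $O(1)$ products $u_1\cdots u_i$. So for $i=1,\ldots,m$ in
turn we can remove the $i$th Taylor coefficient by subtracting $O(1)$ blocks of
order $i$. The lower coefficients remain zero, and the higher ones keep their
orders of growth.

The total number of blocks is bounded, independently of $q$ and of the choice
of the shifts $e$. Each block has at most $2^m$ terms. So for large $q$ each
shift can be chosen such that the new block shares no monomial with the earlier
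ones. Let $\theta$ be the sum of the blocks.
\end{proof}

Fix $n$, put $r=2^{n+1}+3$, and define the steep polynomial $T_q$ by
\[ (1-t)T_q=\sum_{0\leq i<rq}t^i\;-\;r\sum_{rq\leq i<(r+1)q}t^i. \]
Its degree and its coefficients are $O(q)$, so $T_q^{[i]}=O(q^{i+2})$.

\begin{proposition}\label{ProPerturb}
Let $G_q\in\ZZ[t]$ satisfy $(G_q-T_q)^{[i]}=O(q^{i+1})$ for $0\leq i\leq n$.
For large $q$, $G_q$ is congruent modulo $(1-t)^{n+1}$ to a steep polynomial
with initial degree $rq$.
\end{proposition}

\begin{proof}
The $i$th Taylor coefficient of $t^{-rq}$ is $O(q^i)$. So Lemma \ref{LemBlocks}
applies, with $m=n+1$, to $F_q=t^{-rq}(1-t)(G_q-T_q)$. The resulting $\theta$
vanishes at $1$, and the polynomial
\[ h=T_q+t^{rq}\theta/(1-t) \]
is congruent to $G_q$ modulo $(1-t)^{n+1}$. The coefficients of $(1-t)h$ are
$1$ in degrees $<rq$, at most $-r+2^{n+1}=-3$ in the next $q$ degrees, and zero
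after that.
\end{proof}

\section{Varieties with the same Hilbert polynomial}

\subsection{Proof of Theorem \ref{ThmMany}}
Let $N\geq N_0(c,2^k)$ and $n=N-c\geq 3$. For $j=1,\ldots,k$ let
$C_j\subseteq\PP^{c-1}$ be a smooth complete intersection curve, cut out by two
forms of degrees $2^j$ and $2^{2k-j}$ and by $c-4$ forms of degree $2^{2k}$.
These curves all have the same degree. Let $w_j$ be the $h$-polynomial of
$C_j$, and put $u_j=\prod_{i\neq j}w_i$. Then $M=u_j(1)$ does not depend on
$j$. Define
\[ g=\sum_{i=0}^n\lfloor T_q^{[i]}/M\rfloor\,(t-1)^i. \]
We have $u_jg-T_q=(u_j-M)g+(Mg-T_q)$, and $u_j-M$ is a fixed polynomial
vanishing at $1$. Hence $(u_jg-T_q)^{[i]}=O(q^{i+1})$ for $i\leq n$. By
Proposition \ref{ProPerturb} and Lemma \ref{LemSteep}, for large $q$ there are
smooth connected ACM curves $\Gamma_j\subseteq\PP^3$, on no surface of degree
$\leq 2^k$, whose $h$-polynomials satisfy
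\[ h_j\equiv u_jg\pmod{(1-t)^{n+1}}. \]

Let $A_j$ be the tensor product of the homogeneous coordinate rings of $C_j$
and $\Gamma_j$ and of a polynomial ring in $n-3$ variables. Each factor is a
normal Cohen-Macaulay domain, hence so is $A_j$. It has dimension $n+1$ and is
minimally generated by $c+4+(n-3)=N+1$ linear forms. So $A_j$ defines a
nondegenerate normal ACM variety $X_j\subseteq\PP^N$ of codimension $c$. Its
$h$-polynomial is
\[ w_jh_j\equiv w_1\cdots w_k\,g\pmod{(1-t)^{n+1}}. \]
Thus $X_1,\ldots,X_k$ have the same Hilbert polynomial, and their degree tends
to infinity with $q$.

The least degree of a hypersurface containing $X_j$ is $2^j$. So the Hilbert
functions of the $X_j$ in degrees $\leq 2^k$ are pairwise different. By Theorem
\ref{ThmRigid} the $X_j$ lie on distinct connected components of $\Hred$, and
therefore also of its subset $\Hint$. \qed

\subsection{Proof of Theorem \ref{ThmSmooth} when $N\geq 5$}
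Let $W\subseteq\PP^{e+2}$ be a smooth three-dimensional rational normal scroll
of degree $e\geq 3$, with hyperplane class $H$ and fibre class $F$. For
$b\geq 2$ and $a\geq 0$, a general member of $|bH+aF|$ is a smooth connected
nondegenerate surface. A general projection maps it isomorphically to a surface
$X'$ spanning $\PP^5$. The $h$-polynomial of $W$ is $1+(e-1)t$, and
\[ \chi(\cO_W(jH-aF))=\chi(\cO_W(jH))-a\binom{j+2}{2}. \]
So the Hilbert polynomial of $X'$ is that of the series $G/(1-t)^3$, where
\[ G=(1+(e-1)t)(1+t+\cdots+t^{b-1})+at^b. \]

We compare $G$ with $T_q$ for $n=2$, so that $r=11$. The coefficient of $t^j$
in $T_q$ is $q\,\tau((j+1)/q)$, where $\tau(x)=\min\{x,11(12-x)\}$ on $[0,12]$
and $\tau=0$ elsewhere. Hence
\[ T_q^{[i]}=\mu_i\,q^{i+2}/i!+O(q^{i+1}),\qquad \mu_i=\int x^i\tau(x)\,dx, \]
and $(\mu_0,\mu_1,\mu_2)=(66,506,4367)$. The ratio $\mu_0\mu_2/\mu_1^2$ lies
strictly between $1$ and $4/3$. So it equals $(1-2f/3)/(1-f/2)^2$ for some real
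$f$ with $0<f<1$. Put
\[ \gamma=\frac{\mu_1}{\mu_0(1-f/2)},\qquad
\epsilon=\frac{f\mu_0}{\gamma},\qquad \alpha=(1-f)\mu_0. \]
Then $\epsilon\gamma^{i+1}/(i+1)+\alpha\gamma^i=\mu_i$ for $i=0,1,2$. Taking
$e=\lfloor\epsilon q\rfloor$, $b=\lfloor\gamma q\rfloor$ and
$a=\lfloor\alpha q^2\rfloor$, we get $(G-T_q)^{[i]}=O(q^{i+1})$ for $i\leq 2$.

By Proposition \ref{ProPerturb} and Lemma \ref{LemSteep}, for each large $q$
there is a smooth connected surface in $\PP^4$ with the same Hilbert polynomial
as $X'$. The degree tends to infinity with $q$, and Proposition \ref{ProSeveri}
shows that $\Hsm$ is disconnected. \qed

\section{A common Borel limit when $N\leq 4$}

We compute lexicographic initial ideals with Green's partial elimination ideals
\cite{Gr}, as in \cite{CS} and \cite{AKS}. We only need them up to agreement in
large degrees, which we denote by $\doteq$. We write $\ini(Y)$ for the
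lexicographic initial ideal of $I_Y$. The scheme it defines lies in the closure
of the $GL(V)$-orbit of $Y$.

\subsection{Projections}
Write $S=\bar S[x]$, where $x$ is the largest variable. Suppose that $Y$ misses
the corresponding coordinate point, and let $f\colon Y\to\PP^{N-1}$ be the
projection from it. Let $K_i$ be the ideal of those $g\in\bar S$ with
$gx^i\in I_Y+\sum_{j<i}\bar Sx^j$, and let $Z_i\subseteq\PP^{N-1}$ be the scheme
it defines. Then $K_i=\bar S$ for large $i$, and
\begin{equation}\label{EqElim}
\ini(Y)=\bigoplus_ix^i\ini(K_i)\doteq\bigoplus_ix^i\ini(Z_i).
\end{equation}
If $\mathcal F_i\subseteq f_*\cO_Y$ is generated by $1,x,\ldots,x^i$, then
$\mathcal F_i/\mathcal F_{i-1}\cong\cO_{Z_i}(-i)$. The fibres of $f$ lie on
affine lines with coordinate $x$. So by Nakayama's lemma the support of $Z_i$
is the set of points whose fibre has length $>i$.

By general coordinates we mean that the successive centres of projection are
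general. We call the last two variables $v>w$. A finite curvilinear scheme of
length $\nu$ projects isomorphically into $\PP^1$. In large degrees its initial
ideal is therefore generated by $v^\nu$ and the variables larger than $v$.

\begin{lemma}\label{LemCurve}
Let $D\subseteq\PP^3$ be a reduced curve of degree $\delta$, each of whose
singularities is analytically isomorphic to the union of the three coordinate
axes. In general coordinates $y>z>v>w$,
\[ \ini(D)\doteq(z^\delta,\,y^2,\,yz,\,yv^\nu),\qquad
\nu=\binom{\delta-1}{2}-p_a(D). \]
\end{lemma}

\begin{proof}
A general centre lies on no tangent line of $D$, on no line joining a singular
point to another point of $D$, and in no plane spanned by two tangents at a
singular point. It lies on only finitely many secant lines.

It also lies on no line through three smooth points. This is the trisecant
lemma, whose proof does not need $D$ to be irreducible. Otherwise there would
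be components $D_1,D_2$ with join $\PP^3$, such that the line through general
points $p_1\in D_1$ and $p_2\in D_2$ meets $D$ in a third smooth point $p_3$
without being tangent there. If $p_2$ moves and $p_1$ is fixed, then $p_3$
moves on the cone over $D_2$ with vertex $p_1$. So the tangent at $p_2$ lies in
the plane spanned by the line and the tangent at $p_3$. The same holds for the
tangent at $p_1$. By Terracini's lemma the join is then not $\PP^3$.

So all fibres of $f$ have length $\leq 2$, and $Z_2$ is empty. The scheme $Z_0$
is a plane curve of degree $\delta$, and
$\cO_{Z_1}(-1)\cong f_*\cO_D/\cO_{Z_0}$ has length $\nu$. At the image of two
smooth points, $Z_1$ is the intersection of two smooth branches. At the image
of a singular point, $Z_0$ has an ordinary triple point. The local rings of
$Z_0$ and $D$ there have colengths $3$ and $2$ in their normalization, so $Z_1$
has length one. Thus $Z_1$ is curvilinear, and \eqref{EqElim} gives the result.
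\end{proof}

\subsection{Surfaces in $\PP^4$}

\begin{proposition}\label{ProSurf}
Let $X\subseteq\PP^4$ be a smooth connected surface of degree $d$. In general
coordinates $x>y>z>v>w$,
\[ \ini(X)\doteq(y^d)+x\,(z^\delta,y^2,yz,yv^\nu)+x^2(y,z,v^\kappa)+(x^3), \]
where $\delta,\nu,\kappa$ depend only on the Hilbert polynomial of $X$.
\end{proposition}

\begin{proof}
We use the general projection theorem, see \cite{Ma} and \cite{MP}. It says
that $f$ is the normalization of a surface $\bar X\subseteq\PP^3$ of degree $d$
whose singularities have the analytic equations
\[ s_1s_2=0,\qquad s_1^2=s_2^2s_3,\qquad s_1s_2s_3=0. \]
Let $D$ be the reduced singular curve, $\Sigma$ the set of triple points, and
$\mathcal M=f_*\cO_X/\cO_{\bar X}$. The local equations show that $D$ is empty
or as in Lemma \ref{LemCurve}, and that the annihilator of $\mathcal M$ is the
ideal of $D$. They also show that the fibres have length two over
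$D\setminus\Sigma$ and length three over $\Sigma$. Hence $Z_0=\bar X$ and $Z_3$
is empty. Since $\cO_{Z_1}(-1)$ is a subsheaf of $\mathcal M$ with support $D$,
we have $Z_1=D$.

Let $\cO$ be the analytic local ring of $\PP^3$ at a triple point. There
$f_*\cO_X=\bigoplus_{i=1}^3\cO/(s_i)$, and $x$ is represented by a triple
$(\xi_1,\xi_2,\xi_3)\in\cO^3$ whose differences are units. The quotient of
$\cO^3$ by $(1,1,1)$ and $(\xi_1,\xi_2,\xi_3)$ is free of rank one, generated by
any one of the three basis vectors. So
$\mathcal F_2/\mathcal F_1\cong\cO/(s_1,s_2,s_3)$, and $Z_2$ is the reduced
scheme $\Sigma$. Now \eqref{EqElim} and Lemma \ref{LemCurve} give the formula,
with $\kappa=|\Sigma|$, and with $\delta=\nu=0$ if $D$ is empty.

The Hilbert polynomial of $X$ determines that of $\mathcal M$. The sheaf
$f_*\cO_X$ is maximal Cohen-Macaulay on the Gorenstein surface $\bar X$, hence
reflexive. Its dual is the conductor, which is the ideal of $D$ in $\bar X$.
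Dualizing the inclusion of this ideal gives
\[ \mathcal M\cong\mathcal Ext^1_{\bar X}(\cO_D,\cO_{\bar X})
\cong\omega_D(4-d). \]
By duality $\chi(\cO_D(j))=-\chi(\mathcal M(d-4-j))$, and this determines
$\delta$ and $\nu$. Finally $\kappa=\chi(\mathcal M(1))-\chi(\cO_D)$.
\end{proof}

\subsection{Proof of Theorem \ref{ThmSmooth} when $N\leq 4$}
For a point, for hypersurfaces, and for $\PP^N$ itself, $\Hsm$ is irreducible,
and it has a Borel fixed point. A smooth curve in $\PP^4$ projects
isomorphically into $\PP^3$, so \eqref{EqElim} reduces it to Lemma
\ref{LemCurve}. Thus in all remaining cases, Lemma \ref{LemCurve} and
Proposition \ref{ProSurf} give a scheme $X_0$, depending only on $P$, in the
orbit closure of every smooth connected $X$. General coordinates form a dense
set, so $X_0$ is defined by a generic initial ideal and is Borel fixed
\cite[15.9]{Ei}. Each irreducible component of $\Hsm$ is closed, is stable
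under $GL(V)$, and contains such an $X$. Hence it contains $X_0$. \qed

\section{A common limit after a Veronese embedding}

For given $P$ and $N$, the hypothesis below holds for all $X\in\cH$ once $m$ is
large. In particular the varieties of Section 4, re-embedded by $\cO(m)$, lie
on irreducible components through a single point.

\begin{theorem}\label{ThmVer}
Let $X\subseteq\PP^N$ be a closed subscheme with Hilbert polynomial $P$. Let
$m\geq 1$ be such that $H^i(\cO_X(m-i))=0$ for $i>0$, and embed $X$ in
$\PP^{P(m)-1}$ by the complete linear system of $\cO_X(m)$. Then the closure of
its orbit contains a scheme which depends only on $P$ and $m$.
\end{theorem}

\begin{proof}
Let $n=\dim X$, choose linear forms $z_0,\ldots,z_n$ with no common zero on
$X$, and put $R=\CC[z_0,\ldots,z_n]$. The $R$-module
$\bigoplus_{j\geq m}H^0(\cO_X(j))$ and its submodule $R_{\geq m}$ are
$m$-regular. So their quotient $E$ is $m$-regular and generated in degree $m$,
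and $\dim E_j=P(j)-\binom{j+n}{n}$ for $j\geq m$.

Write $E=F/U$ minimally, with $F$ free on generators $e_l$ of degree $m$. Make
a general linear change of the $z_i$, and let $\bigoplus_lJ_le_l$ be the reverse
lexicographic initial module of $U$. By the theorem of Bayer and Stillman
\cite[Corollary 20.21]{Ei}, the quotient $E_0=\bigoplus_l(R/J_l)(-m)$ has the
same regularity as $E$. So each $J_l$ is generated by variables.

Multiplication by $z_i$ on $E/(z_{i+1},\ldots,z_n)E$ has a kernel of finite
length. The same holds for $E_0$, since reverse lexicographic initial modules
commute with reduction modulo the last variable and with the colon by it
\cite[Proposition 15.12]{Ei}. Hence $z_i\in J_l$ implies
$z_0,\ldots,z_i\in J_l$, and
\[ E_0\cong\bigoplus_{i=0}^{n+1}
\bigl(R/(z_0,\ldots,z_{i-1})\bigr)(-m)^{\oplus a_i}. \]
The series $t^m/(1-t)^{n+1-i}$ are linearly independent, so the $a_i$ depend
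only on $P$ and $m$.

Let a prime denote the part of a graded module in degrees divisible by $m$,
with the degrees divided by $m$. The coordinate ring of the re-embedded scheme
is $B=\CC\oplus\bigoplus_{j\geq 1}H^0(\cO_X(jm))$, and $B/R'=E'$. The subalgebra
$R'[u]+uB[u]$ of $B[u]$ is flat over $\CC[u]$. Its fibre is $B$ for $u\neq 0$,
and at $u=0$ it is the trivial square-zero extension $R'\ltimes E'$. Likewise
the Gr\"obner degeneration of $E$ to $E_0$ gives a flat family of graded
algebras over $\CC[u]$, with fibre $R'\ltimes E_0'$ at $0$ and all other fibres
isomorphic to $R'\ltimes E'$.

All these algebras are generated by their parts of degree one, which have
dimension $P(m)$. So after a choice of basis over $\CC[u]$, each family gives a
morphism from the affine line to the Hilbert scheme of $\PP^{P(m)-1}$, which
maps the nonzero points into one orbit. The orbit closure of $X$ therefore
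contains the orbit of $\operatorname{Proj}(R'\ltimes E')$, and hence that of
$\operatorname{Proj}(R'\ltimes E_0')$.
\end{proof}

\end{document}
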